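\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof that trialitarian hyperbolic lattices are not LERF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bogachev, Slavich and Sun showed that every trialitarian arithmetic lattice in
$\Isom(\HH^7)$ has a finitely generated subgroup that is not separable. We give a
short proof of their theorem. It includes an elementary argument, starting from
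virtual fibering and virtual retractions, for Sun's theorem that a cyclic amalgam
of two closed hyperbolic $3$-manifold groups is not LERF.
\end{abstract}

\maketitle

\section{Introduction}

We write $\HH^n$ for real hyperbolic $n$-space and $\Isom(\HH^n)$ for its group of
isometries. A subgroup of a group is \emph{separable} if it is an intersection of
subgroups of finite index. A group is \emph{LERF} (locally extended residually
finite) if each of its finitely generated subgroups is separable. This property is
inherited by subgroups.

Free groups are LERF by Hall \cite{Ha49}, surface groups by Scott \cite{Sc78}, and
lattices in $\Isom(\HH^3)$ by Agol \cite{Agol13} and Wise \cite{Wise21}. Sun
\cite{SunDuke,SunPLMS} showed that arithmetic lattices in $\Isom(\HH^n)$ with $n>3$
are not LERF, leaving open only the \emph{trialitarian} lattices. These occur for
$n=7$ and come from algebraic groups of type ${}^6D_4$. Bogachev, Slavich and Sun
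\cite{BSS} settled this last case, and our purpose is to give a simpler proof of
their result.

\begin{theorem}\label{main}
No trialitarian arithmetic lattice in $\Isom(\HH^7)$ is LERF.
\end{theorem}

As noted in \cite{BSS}, this and the results of \cite{SunDuke,SunPLMS} give the
following.

\begin{corollary}
If $n>3$, then every arithmetic lattice in $\Isom(\HH^n)$ fails to be LERF.
\end{corollary}

The proof in \cite{BSS} finds a Klein four-group in the commensurator, using a
torus constructed by Belolipetsky, Bogachev, Kolpakov and Slavich \cite{BBKS}.
Another theorem of \cite{BBKS} then gives closed totally geodesic $3$-manifolds
that cross along a geodesic. An adaptation of \cite[Lemma 7.1]{BHW11} embeds an
amalgam of two $3$-manifold groups in the lattice. Finally, that amalgam is not
LERF by \cite[Theorem 1.4]{SunDuke}, which is proved by constructing an immersed
singular surface and studying its lifts to finite covers.

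We keep this outline, but assume none of these results, and each step becomes
shorter.
\begin{enumerate}
\item The two $3$-manifolds are read off from the two positive roots of $D_4$ that
are most obviously fixed by triality: the central simple root and the highest
root. Involutions and the commensurator are not needed.
\item The amalgam comes from a ping-pong argument that rests on one distance
formula. Separability of geodesic stabilisers is not needed.
\item The non-separable subgroup of the amalgam is generated by two fibre groups
and two explicit elements. We name an element in its profinite closure, and a
permutation action shows that this element is not in the subgroup. No complexes
or covering spaces are constructed.
\end{enumerate}
The main simplification is the third. What we do assume is standard and is stated
where it is used: the compactness criterion for arithmetic groups, the Hasse
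principle, and virtual fibering and virtual retractions for closed hyperbolic
$3$-manifolds.

Several ideas are borrowed. The torus of Section~\ref{sec:lattices} is the one used
in \cite[\S 3.4]{BBKS}, following a suggestion of Gille, and we derive it only to
keep the proof complete. Our two subspaces are two of the three found in
\cite{BSS}. The use of separability to prepare a ping-pong argument is familiar
from \cite{Gi99,BC08,BHW11}. Perturbing a fibration by means of a virtual
retraction, so that two fibrations disagree around a cycle, is Sun's idea
\cite{SunDuke}, and builds on \cite{RW98,Liu17}. Defining an action of an amalgam
by matching orbits of the amalgamated subgroup goes back to B.~H.~Neumann
\cite{Ne60}.

\section{Trialitarian lattices and a maximal torus}\label{sec:lattices}

We realise $\HH^7$ as a sheet of the hyperboloid $\langle x,x\rangle=-1$ in
$\RR^{7,1}$. Let $k\subset\RR$ be a totally real number field. Let $\GG$ be an
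adjoint $k$-group that becomes $\mathbf{PSO}_{7,1}$ over $\RR$ and is compact at
the other real places of $k$. Suppose that $\GG$ has type ${}^6D_4$. In particular,
$\mathrm{Gal}(\overline k/k)$ permutes the three outer vertices of the Dynkin
diagram transitively. We identify $\GG(\RR)$ with
$\mathbf{SO}_{7,1}(\RR)^\circ=\Isom^+(\HH^7)$. A lattice in $\Isom(\HH^7)$ is
\emph{trialitarian} if it has a conjugate commensurable with $\GG(\mathcal O_k)$
for some such $k$ and $\GG$.

The group $\GG$ is $k$-anisotropic. Indeed, a proper parabolic $\RR$-subgroup is
the stabiliser of a point of $\partial\HH^7$, so its type is a single outer
vertex, whereas the type of a parabolic $k$-subgroup is Galois-invariant.

We use two classical theorems.
\begin{itemize}
\item[(A)] \emph{Compactness criterion} \cite{BHC62,MT62}. If $\mathbf H$ is a
connected reductive $k$-anisotropic group, then $\mathbf H(\mathcal O_k)$ is
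cocompact in $\mathbf H(k\otimes_\QQ\RR)$, and hence $\mathbf
H(\RR)/\mathbf H(\mathcal O_k)$ is compact.
\item[(B)] \emph{Hasse principle} \cite[Theorem 6.6]{PR94}. If $\mathbf H$ is a
simply connected semisimple group over a totally imaginary number field $K$, then
$H^1(K,\mathbf H)$ is trivial.
\end{itemize}

\begin{proposition}\label{prop:quasisplit}
The group $\GG$ is quasi-split over some totally imaginary quadratic extension
$K$ of $k$.
\end{proposition}

\begin{proof}
Write $\GG$ as the twist of a quasi-split adjoint group $\GG_0$ by a class in
$H^1(k,\GG_0)$. Let $\delta\in H^2(k,\mathbf Z)$ be the coboundary of this class,
where $\mathbf Z$ is the centre of the simply connected cover of $\GG_0$. By (B),
it is enough to find $K$ over which $\delta$ vanishes.

The three nontrivial elements of $\mathbf Z(\overline k)\cong(\ZZ/2)^2$ are
permuted like the outer vertices. So $\mathbf Z$ is a direct summand of the
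permutation module $(\ZZ/2)^3=\mathrm{Res}_{L/k}\,\mu_2$, where $L/k$ is the cubic
extension attached to an outer vertex. By Shapiro's lemma, $H^2(K,\mathbf Z)$
embeds in the Brauer group of $L\otimes_kK$, naturally in $K$. It therefore
suffices to split a given class $D\in\mathrm{Br}(L)$ with $2D=0$ by a field
$L(\sqrt\lambda)$, with $\lambda\in k$ totally negative. By the
Albert--Brauer--Hasse--Noether theorem, we only need $\lambda$ to be a non-square
in $L_w$ for each of the finitely many finite places $w$ where $D$ ramifies.

Let $v$ be a finite place of $k$. At most one of the extensions $L_w/k_v$ has even
degree, and it is then quadratic. So at most one nontrivial square class of $k_v$
becomes trivial in some $L_w$, while $k_v$ has at least three nontrivial square
classes. Weak approximation now provides $\lambda$.
\end{proof}

\begin{proposition}\label{prop:torus}
There are a maximal $k$-torus $\mathbf T<\GG$ and a system of simple roots for
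$\mathbf T$ such that each $\sigma\in\mathrm{Gal}(\overline k/k)$ acts on the roots
as $\pm$ a diagram automorphism. For complex conjugation the sign is $-$.
\end{proposition}

\begin{proof}
Take $K$ as above, and let $\mathcal B$ be the variety of Borel subgroups of
$\GG_K$. Its big cell is an affine space over $K$, so the $k$-points of
$\mathrm{Res}_{K/k}\mathcal B$ are Zariski dense. Over $\overline k$ this variety
consists of pairs of Borel subgroups, and the opposite pairs form a nonempty open
set. Hence some Borel $K$-subgroup $\mathbf B$ is opposite to its Galois conjugate
$\overline{\mathbf B}$, and $\mathbf T=\mathbf B\cap\overline{\mathbf B}$ is a
maximal $k$-torus. If $\sigma$ fixes $K$, it preserves the simple roots defined by
$\mathbf B$. Otherwise it exchanges $\mathbf B$ with $\overline{\mathbf B}$, and so
takes the set of simple roots to its negative. Complex conjugation does not fix
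$K$.
\end{proof}

\section{Geodesic subspaces}\label{sec:subspaces}

In this section $\Gamma$ is a torsion-free subgroup of finite index in
$\GG(\mathcal O_k)$. We find two closed $3$-manifolds in $\HH^7/\Gamma$ that cross
at right angles along a closed geodesic, and then combine their groups.

\begin{theorem}\label{thm:planes}
There is an orthogonal decomposition $\RR^{7,1}=W_0\oplus W_1\oplus W_2\oplus W_3$
into $2$-dimensional subspaces, with $W_0$ of signature $(1,1)$, such that the
geodesic $\ell=\HH^7\cap W_0$ and the $3$-dimensional subspaces
$P_i=\HH^7\cap(W_0\oplus W_i)$, $i=1,2$, have the following properties:
\begin{enumerate}
\item[\textnormal{(i)}] $\Stab_\Gamma(P_i)$ acts cocompactly on $P_i$;
\item[\textnormal{(ii)}] some hyperbolic element $c_0\in\Gamma$ with axis $\ell$
preserves both $P_1$ and $P_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\mathbf T$ as in Proposition~\ref{prop:torus}. Label the weights
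$\pm e_1,\dots,\pm e_4$ of its Lie algebra on $\RR^{7,1}\otimes\mathbb C$ so that
the simple roots are $e_1-e_2$, $e_2-e_3$, $e_3-e_4$ and $e_3+e_4$. Let $V_j$ be
the sum of the weight spaces of $e_j$ and $-e_j$. The four planes $V_j$ are
mutually orthogonal.

Every diagram automorphism fixes the highest root $\beta_1=e_1+e_2$ and the central
simple root $\beta_2=e_2-e_3$. So the Galois group sends $\beta_i$ to $\pm\beta_i$,
and the image $\mathbf S_i<\mathbf T$ of the coroot $\beta_i^\vee$ is a
one-dimensional $k$-torus. Complex conjugation negates $\beta_i$, so
$\mathbf S_i(\RR)$ is a circle.

The fixed spaces of these two circles are $V_3\oplus V_4$ and $V_1\oplus V_4$.
Both are defined over $\RR$. Taking their intersection and then orthogonal
complements, we see that every $V_j$ is defined over $\RR$. Let $W_0,W_1,W_2,W_3$
be the real points of $V_4,V_3,V_1,V_2$, in this order. Then $\mathbf S_i(\RR)$
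has fixed space $W_0\oplus W_i$. The compact group
$\mathbf S_1(\RR)\mathbf S_2(\RR)$ fixes a point of $\HH^7$. That point lies in
$W_0$, so $W_0$ has signature $(1,1)$.

Let $\mathbf H_1$, $\mathbf H_2$ and $\mathbf H_0$ be the centralisers in $\GG$ of
the tori $\mathbf S_1$, $\mathbf S_2$ and $\mathbf S_1\mathbf S_2$. They are
connected, reductive and $k$-anisotropic, so by (A) each
$\Gamma\cap\mathbf H_j(\RR)$ is cocompact in $\mathbf H_j(\RR)$. For $i=1,2$, the
group $\mathbf H_i(\RR)$ preserves $P_i$. It is transitive on $P_i$, since it
contains $\mathrm{SO}(W_0\oplus W_i)^\circ$. This proves (i). In the same way,
$\mathbf H_0(\RR)$ preserves $P_1$, $P_2$ and $\ell$, and is transitive on $\ell$.
Thus $\Gamma\cap\mathbf H_0(\RR)$ acts cocompactly on $\ell$, which proves (ii).
\end{proof}

\begin{proposition}\label{prop:pingpong}
Suppose that $C=\langle c_0\rangle$ is separable in $\Gamma$. Then there are
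finite-index subgroups $A_i<\Stab_\Gamma(P_i)$, $i=1,2$, containing $C$, such that
the natural map $A_1*_CA_2\to\Gamma$ is injective.
\end{proposition}

\begin{proof}
Choose a compact segment $I\subset\ell$ with $CI=\ell$. The set
$\Phi=\{\gamma\in\Gamma:\dist(\gamma I,I)\le3\}$ is finite, and every
$\gamma\in\Gamma$ with $\dist(\gamma\ell,\ell)<3$ lies in $C\Phi C$. By
separability, some finite-index subgroup $\Gamma'<\Gamma$ contains $C$ and misses
$\Phi\setminus C$. Then $\dist(\gamma\ell,\ell)\ge3$ for all
$\gamma\in\Gamma'\setminus C$. Put $A_i=\Stab_{\Gamma'}(P_i)$.

Let $p_i\colon\HH^7\to P_i$ be the nearest-point projection, and set
\[
Y_i=\{x\in\HH^7:\dist(p_i(x),\ell)>1\}.
\]
Write $x=x_0+x_1+x_2+x_3$ with $x_j\in W_j$. Then $p_1(x)$ is the unit vector in
the direction of $x_0+x_1$, so
\[
\sinh\dist(p_1(x),\ell)=\frac{|x_1|}{\sqrt{1+|x_2|^2+|x_3|^2}}.
\]
Hence $|x_1|>|x_2|$ on $Y_1$, and symmetrically $|x_2|>|x_1|$ on $Y_2$. So $Y_1$,
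$Y_2$ and $\ell$ are pairwise disjoint.

If $\gamma\in A_i\setminus C$ and $x\notin Y_i$, then $p_i(\gamma x)=\gamma p_i(x)$
is within distance $1$ of $\gamma\ell$, and therefore $\gamma x\in Y_i$. It follows
that any nonempty alternating product of elements of $A_1\setminus C$ and
$A_2\setminus C$ carries $\ell$ into $Y_1\cup Y_2$, and so is nontrivial in
$\Gamma$. Every element of $A_1*_CA_2$ outside $C$ is such a product.
\end{proof}

\section{Cyclic amalgams}\label{sec:amalgams}

The goal of this section is a short proof of the following case of
\cite[Theorem 1.4]{SunDuke}.

\begin{theorem}\label{thm:amalgam}
Let $A$ and $B$ be fundamental groups of closed hyperbolic $3$-manifolds, with a
common infinite cyclic subgroup $C=\langle c_0\rangle$. Then $\Lambda=A*_CB$ is not
LERF.
\end{theorem}

We use three facts about a closed hyperbolic $3$-manifold $M$.
\begin{itemize}
\item[(C)] Some finite cover of $M$ fibres over the circle \cite{Agol13}.
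\item[(D)] Every quasiconvex subgroup of $\pi_1(M)$ is a retract of a finite-index
subgroup. This follows from the virtual specialness of $\pi_1(M)$ \cite{Agol13};
see \cite{HW08} and \cite[Theorem 1.3]{CDW12}.
\item[(E)] If $M$ fibres over the circle, then the classes of nowhere vanishing
closed $1$-forms make up a nonempty open cone in $H^1(M;\RR)$. An integral class in
this cone comes from a fibration \cite{Ti70}, so as a map $\pi_1(M)\to\ZZ$ it has
finitely generated kernel.
\end{itemize}
They enter only through the next proposition.

\begin{proposition}\label{prop:ratio}
Let $g_1,g_2\in\pi_1(M)$ be nontrivial elements with different axes. There are a
finite-index subgroup $\Pi<\pi_1(M)$ and an integer $N\ge1$, with
$g_1^N,g_2^N\in\Pi$, such that the following holds. For every integer $q\ne0$, some
homomorphism $\varphi\colon\Pi\to\ZZ$ has finitely generated kernel and satisfies
\[
\varphi(g_2^N)\ne0,\qquad q\,\varphi(g_1^N)/\varphi(g_2^N)\notin\ZZ.
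\]
Any positive multiple of $N$ has the same property.
\end{proposition}

\begin{proof}
The two axes have no common endpoint, so high powers of $g_1$ and $g_2$ freely
generate a Schottky subgroup, which is quasiconvex. By (D), a finite-index subgroup
of $\pi_1(M)$ retracts onto it. By (C), that subgroup contains the group $\Pi$ of a
finite cover of $M$ that fibres. Choose $N$ so that $g_1^N$ and $g_2^N$ lie both in
$\Pi$ and in the Schottky subgroup. The retraction shows that they are linearly
independent in $H_1(\Pi;\QQ)$. The evaluation map
\[
H^1(\Pi;\QQ)\to\QQ^2,\qquad\varphi\mapsto(\varphi(g_1^N),\varphi(g_2^N)),
\]
is therefore onto, and hence open. So as $\varphi$ ranges over the rational points
of the cone in (E), the ratio $\varphi(g_1^N)/\varphi(g_2^N)$ takes all rational
values in some open interval. Choose a value outside $\frac1q\ZZ$, and rescale
$\varphi$ to be integral. The ratio does not change when $N$ is replaced by a
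multiple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}]
Choose $a\in A$ and $b\in B$ that do not preserve the axis of $c_0$ in the
respective copies of $\HH^3$. In particular, $C\cap bCb^{-1}=1$. Apply
Proposition~\ref{prop:ratio} to the pair $c_0,a^{-1}c_0a$ in $A$ and to the pair
$c_0,b^{-1}c_0b$ in $B$, with the same $N$ for both. This gives finite-index
subgroups $A'<A$ and $B'<B$ such that
\[
c=c_0^N\in A'\cap B',\qquad u=a^{-1}ca\in A',\qquad v=b^{-1}cb\in B'.
\]
Taking first $q=1$ and then $q=Nn$, we get homomorphisms $\psi\colon B'\to\ZZ$ and
$\varphi\colon A'\to\ZZ$ with finitely generated kernels such that
\begin{equation}\label{eq:ratio}
n:=\psi(v)\ne0,\quad n\nmid\psi(c),\qquad\quad
\varphi(u)\ne0,\quad\varphi(u)\nmid Nn\,\varphi(c).
\end{equation}
It follows that $\varphi(c)$ and $\varphi(u)$ are nonzero and distinct, and so are
$\psi(c)$ and $\psi(v)$. Put
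\[
E=\ker\varphi,\qquad F=\ker\psi,\qquad t=b^{-1}a,\qquad h=c^n,\qquad
s=ht^{-1}c\,th^{-1},
\]
and note that $tut^{-1}=v$. We show that the finitely generated subgroup
\[
H=\langle E,F,t,s\rangle<\Lambda
\]
cannot be separated from $c$.

\medskip\noindent
\emph{Step 1: every finite-index subgroup $\Delta<\Lambda$ that contains $H$
contains $c$.}

Since $E<\Delta$, the subgroup $A'\cap\Delta$ is normal in $A'$, and the quotient
$Q$ is finite cyclic. Let $j$ be the order of $u$ in $Q$. Then
$v^j=tu^jt^{-1}\in\Delta$. The elements $h^j$ and $v^{j\psi(c)}$ of $B'$ have the
same image $jn\psi(c)$ under $\psi$, and $F<\Delta$, so $h^j\in\Delta$. Thus the
order of $h$ in $Q$ divides the order of $u$. As $Q$ is cyclic, $h$ is a power of
$u$ in $Q$. In other words, $h\in\Delta u^i$ for some $i$.

From $s\in\Delta$ we now get $u^it^{-1}c\,tu^{-i}\in\Delta$. Conjugating by $t$
gives $v^icv^{-i}\in\Delta$. This element lies in $Fc$, so $c\in\Delta$.

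\medskip\noindent
\emph{Step 2: $c\notin H$.}

Let $\Lambda$ act on $\Omega=\Lambda/E\sqcup\Lambda/F\sqcup\Lambda/C$, and let
$x,y,z$ be the identity cosets in the three parts. We claim that the six points
\[
x,\quad ax,\quad ah^{-1}x,\quad y,\quad by,\quad bz
\]
have trivial stabilisers in $C$ and lie in different $C$-orbits.

Since $h$ normalises $E$, their stabilisers in $\Lambda$ are $E$, $aEa^{-1}$,
$aEa^{-1}$, $F$, $bFb^{-1}$ and $bCb^{-1}$. The first five meet $C$ trivially
because $\varphi(c)$, $\varphi(u)$, $\psi(c)$ and $\psi(v)$ are nonzero, and the
last does so by the choice of $b$. Next, $a\notin CA'$, for otherwise $u$ would be
conjugate to $c$ in $A'$ and we would have $\varphi(u)=\varphi(c)$. Hence neither
$ax$ nor $ah^{-1}x$ lies in $Cx$. In the same way, $by\notin Cy$. Finally, suppose
that $ah^{-1}x=c_0^max$. Then $a^{-1}c_0^ma\in h^{-1}E$. Taking $N$-th powers and
applying $\varphi$ gives $m\varphi(u)=-Nn\,\varphi(c)$, which contradicts
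\eqref{eq:ratio}. This proves the claim.

There is therefore an involution $\tau$ of $\Omega$ that commutes with $C$, makes
the exchanges
\[
x\leftrightarrow y,\qquad ax\leftrightarrow by,\qquad ah^{-1}x\leftrightarrow bz,
\]
and is the identity outside these six orbits. For $\omega\in\Omega$, set
\[
g\star\omega=g\omega\quad(g\in A),\qquad
g\star\omega=\tau g\tau\omega\quad(g\in B).
\]
The two rules agree on $C$, so they define a new action of $\Lambda=A*_CB$ on
$\Omega$. In this action $E$ fixes $x$. So does $F$, because $F$ fixes $y=\tau x$
in the old action. Moreover,
\[
t\star x=\tau b^{-1}\tau(ax)=\tau y=x,\qquad
(th^{-1})\star x=\tau b^{-1}\tau(ah^{-1}x)=\tau z.
\]
Since $c\star\tau z=\tau cz=\tau z$, the element $s=(th^{-1})^{-1}c\,(th^{-1})$
fixes $x$ as well. Thus $H$ fixes $x$, whereas $c\star x=cx\ne x$. Hence
$c\notin H$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
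Suppose that some trialitarian lattice is LERF. Conjugating it and applying
Selberg's lemma, we obtain a torsion-free subgroup $\Gamma$ of finite index in
$\GG(\mathcal O_k)$ that is LERF. Take $P_1$, $P_2$ and $c_0$ from
Theorem~\ref{thm:planes}. The cyclic group $C=\langle c_0\rangle$ is separable in
$\Gamma$, so by Proposition~\ref{prop:pingpong} the group $\Gamma$ contains an
amalgam $A_1*_CA_2$. Each $A_i$ acts freely, properly discontinuously and
cocompactly on $P_i\cong\HH^3$, and so is the fundamental group of a closed
hyperbolic $3$-manifold. By Theorem~\ref{thm:amalgam} the amalgam is not LERF. This
is a contradiction, since subgroups of LERF groups are LERF.
\end{proof}

\end{document}
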